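\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\m}{\mathbf m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Descending chains of regular local rings]
{Descending chains of regular local rings \\ in a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field of dimension $d$ over $\C$, and consider the local
rings of closed points on the nonsingular models of $F$, ordered by inclusion.
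For $d=2$ these rings satisfy the descending chain condition if and only if $F$
is not ruled. We settle whether this criterion extends to higher dimension, with
either ruledness or uniruledness as the condition. An infinite descending chain
always forces $F$ to be uniruled. However, for each $d\ge3$ there is a nonruled
field that has such a chain, and there is a uniruled field that has none. We
construct infinite chains for all conic bundles and for all three-dimensional
del Pezzo fibrations of degree at least two. The function field of a nonsingular
hypersurface in $\PP^4$ satisfies the descending chain condition precisely when
the degree is at least four.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $R\subseteq S$ be regular local rings of dimension $d\ge2$ having the same
field of fractions. If $d=2$, the factorization theorem of Zariski and Abhyankar
\cite{A} implies that only finitely many regular local rings lie between $R$ and
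$S$. Sally \cite{Sa} and Shannon \cite{Sh} show that the factorization theorem
fails for $d\ge3$. Johnston \cite{J} proves that a finiteness property remains:
the $d$-dimensional regular local rings birational over a fixed $d$-dimensional
local domain satisfy the descending chain condition.

If only the field of fractions is fixed, the descending chain condition is a
local form of the existence of minimal models. For function fields of surfaces
it holds exactly in the nonruled case, as one sees from the classical theory of
minimal models \cite{Z}. We consider the corresponding problem in higher
dimension.

All varieties and function fields are over $\C$ unless another ground field is
named. A function field is {\bf ruled} if it has the form $L(t)$, where
$\C\subseteq L$ and $t$ is transcendental over $L$. It is {\bf uniruled} if it
has a finite extension that is ruled.

\begin{definition}\label{point}
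Let $F$ be a function field of dimension $d$.
\begin{enumerate}
\item A {\bf point} of $F$ is a $d$-dimensional regular local ring that has
field of fractions $F$ and is a localization of a finitely generated
$\C$-algebra.
\item The field $F$ {\bf satisfies the DCC} if there is no infinite sequence
$R_0\supsetneq R_1\supsetneq\cdots$ of points of $F$.
\end{enumerate}
\end{definition}

Ruled and uniruled are equivalent for $d=2$, so the criterion for surfaces has
two possible extensions.

\begin{question}\label{mainq}
Let $d\ge3$. Is failure of the DCC equivalent to $F$ being ruled? Is it
equivalent to $F$ being uniruled?
\end{question}

We know of no place where this question is posed or answered in print. Of the
four implications it contains, two are true for every $d$ and the other two are
false for every $d\ge3$; this is Theorem~\ref{main}. We do not obtain a
classification of all fields that satisfy the DCC. Question~\ref{rest} records
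what is left in dimension three.

In Section~\ref{s3} we bound the length of a chain by means of the order
valuation of its largest member. In Sections~\ref{s4} and~\ref{s5} we construct
infinite chains. The birational maps used there, elementary transformations of
conic bundles and Bertini involutions, are classical, cf.\ \cite{Ma}, \cite{P}.

\section{Preliminaries}\label{s2}

Let $F$ be a function field of dimension $d\ge2$. Each point $(R,\m_R)$ of $F$
has residue field $\C$. By resolution of singularities \cite{H}, it is the local
ring of a closed point on a nonsingular projective model of $F$. If
$x_1,\ldots,x_d$ is a regular system of parameters for $R$, then
$\omega_R:=dx_1\wedge\cdots\wedge dx_d$ freely generates
$\bigwedge^d\Omega_{R/\C}$.

\begin{lemma}\label{jac}
Let $R\subseteq S$ be points of $F$, and write $\omega_R=J\omega_S$ with
$J\in S$. Then
\begin{enumerate}
\item $S$ dominates $R$.
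\item $J$ is a unit of $S$ if and only if $R=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R/(\m_S\cap R)$ is a $\C$-subalgebra of $S/\m_S=\C$, so it is a field.
This proves item~1. If $J$ is a unit, then $\m_R/\m_R^2\to\m_S/\m_S^2$ is
bijective. Hence the map of completions $\widehat R\to\widehat S$ is an
isomorphism. Let $f/g\in S$ with $f,g\in R$. Then
$f\in g\widehat R\cap R=gR$, so $R=S$. The converse is clear.
\end{proof}

\begin{definition}\label{disc}
Let $V$ be the local ring of a prime divisor on a nonsingular model of $F$. Let
$v$ be its valuation with value group $\mathbb Z$, and let $\omega_V$ generate
$\bigwedge^d\Omega_{V/\C}$. For a point $R\subseteq V$, the {\bf discrepancy} of
$V$ over $R$ is
$$
a_R(V)~:=~v(\omega_R/\omega_V).
$$
\end{definition}

If $R$ lies on a nonsingular projective model $Y$, then $a_R(V)$ is the usual
discrepancy $a_Y(V)$ of \cite[Section~2.3]{KM}.

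\begin{lemma}\label{grow}
Let $S=R_0\supsetneq R_1\supsetneq\cdots\supsetneq R_n$ be points of $F$, and
let $V$ be the order valuation ring of $S$. Then $a_{R_n}(V)\ge d-1+n$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_d$ generate $\m_S$. The ring $V$ is the localization of
$S[\m_S/x_1]$ at the prime ideal generated by $x_1$, and
$$
\omega_S~=~x_1^{d-1}\,dx_1\wedge d\Big(\frac{x_2}{x_1}\Big)\wedge\cdots\wedge
d\Big(\frac{x_d}{x_1}\Big).
$$
Thus $a_S(V)=d-1$. By Lemma~\ref{jac}, the ring $V$ dominates every $R_i$, and
$\omega_{R_{i+1}}/\omega_{R_i}\in\m_{R_i}$. Therefore
$a_{R_{i+1}}(V)\ge a_{R_i}(V)+1$ for each $i$.
\end{proof}

A {\bf Mori model} of $F$ is a projective model with $\mathbb Q$-factorial
terminal singularities that is the total space of a Mori fiber space. A
nonsingular Fano variety $X$ of Picard number one is {\bf birationally
superrigid} if every birational map from $X$ to a Mori model is an isomorphism.
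We write $K_X$ for the canonical class of $X$.

\begin{fact}\label{facts}
We use the following results.
\begin{enumerate}
\item A nonsingular projective variety $Y$ is uniruled if and only if $K_Y$ is
not pseudo-effective \cite[Corollary~0.3]{BDPP}.
\item If $Y$ is nonsingular and projective and $K_Y$ is not pseudo-effective,
then a minimal model program for $Y$ ends with a Mori model $Y'$
\cite[Corollary~1.3.3]{BCHM}. One has $a_Y(V)\le a_{Y'}(V)$ for every $V$
\cite[Lemma~3.38]{KM}.
\item For $d\ge3$, every nonsingular hypersurface of degree $d+1$ in
$\PP^{d+1}$ is birationally superrigid. This is due to Iskovskikh and Manin
\cite{IM} for $d=3$. The general case is the work of several authors, completed
by de Fernex \cite{dF}; see also \cite{Ko}.
\item A nonsingular cubic hypersurface in $\PP^4$ is unirational and is not
rational \cite{CG}.
\item Let $X\to B$ be a smooth projective morphism to a nonsingular curve, with
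rationally connected fibers. Then there is a section through every closed point
of $X$; see \cite{GHS} and \cite[(2.13)]{KMM}.
\end{enumerate}
\end{fact}

\section{Bounds for the length of a descending chain}\label{s3}

\begin{setting}\label{chain}
Let $F$ be a function field of dimension $d\ge2$, let $S$ be a point of $F$ with
order valuation ring $V$, and let
$$
S~=~R_0~\supsetneq~R_1~\supsetneq~\cdots~\supsetneq~R_n
$$
be points of $F$. Let $Y$ be a nonsingular projective model of $F$ on which
$R_n$ lies.
\end{setting}

In Theorems~\ref{nonuni} and~\ref{rigid} we bound $n$ in terms of $S$ alone.

\begin{theorem}\label{nonuni}
With notation as in Setting~\ref{chain}, assume that $F$ is not uniruled. Let
$X$ be a nonsingular projective model on which $V$ is the local ring of a prime
divisor $E$, and let $H$ be an ample divisor on $X$. Then
$$
n~\le~\frac{K_X\cdot H^{d-1}}{E\cdot H^{d-1}}-(d-1).
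$$
In particular, $F$ satisfies the DCC.
\end{theorem}

\begin{proof}
Choose a nonsingular projective model $W$ with birational morphisms
$f:W\to X$ and $g:W\to Y$. We have $K_W=g^*K_Y+D$, where $D$ is the effective
divisor defined by the Jacobian of $g$. The strict transform of $E$ has
coefficient $a_Y(V)=a_{R_n}(V)$ in $D$. By item~1 of Fact~\ref{facts}, the class
$g^*K_Y$ is pseudo-effective. Since $f^*H$ is nef, every pseudo-effective class
has nonnegative intersection with $(f^*H)^{d-1}$. The projection formula gives
$$
K_X\cdot H^{d-1}~=~K_W\cdot(f^*H)^{d-1}~\ge~D\cdot(f^*H)^{d-1}
~\ge~a_{R_n}(V)\,\big(E\cdot H^{d-1}\big).
$$
The inequality now follows from Lemma~\ref{grow}. Since $X$ and $H$ may be
chosen in terms of $S$ alone, $F$ satisfies the DCC.
\end{proof}

\begin{theorem}\label{rigid}
With notation as in Setting~\ref{chain}, assume that $F$ is the function field
of a birationally superrigid Fano variety $X$. Then
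$$
n~\le~a_X(V)-(d-1).
$$
In particular, $F$ satisfies the DCC, and the local ring of each closed point of
$X$ is minimal among the points of $F$.
\end{theorem}

\begin{proof}
Since $-K_X$ is ample, item~1 of Fact~\ref{facts} shows that $F$ is uniruled and
that $K_Y$ is not pseudo-effective. Let $Y'$ be as in item~2. The birational map
from $X$ to $Y'$ induced by the identity of $F$ is an isomorphism. Hence
Lemma~\ref{grow} gives
$$
d-1+n~\le~a_Y(V)~\le~a_{Y'}(V)~=~a_X(V).
$$
If $S$ lies on $X$, then $a_X(V)=d-1$, and therefore $n=0$.
\end{proof}

\begin{remark}\label{inter}
Let $R_0\supsetneq R_1\supsetneq\cdots$ be an infinite chain of points. Then
$\bigcap R_n$ has transcendence degree less than $d$ over $\C$. For suppose that
$f_1,\ldots,f_d$ are algebraically independent and lie in every $R_n$. The
nonzero form $\eta=df_1\wedge\cdots\wedge df_d$ is in $R_n\omega_{R_n}$, so
$a_{R_n}(V)\le v(\eta/\omega_V)$ for all $n$. This contradicts
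Lemma~\ref{grow}. Thus the chains constructed below are consistent with
Johnston's theorem.
\end{remark}

\section{Descending chains in conic bundles}\label{s4}

\begin{setting}\label{conic}
Let $L$ be a function field of dimension $d-1\ge1$, and let $F$ be the function
field of a nonsingular conic over $L$. Let $(A,\m)$ be a point of $L$. A
{\bf smooth conic model} of $F$ over $A$ is a subscheme of $\PP^2_A$ defined by
a quadratic form whose discriminant is a unit, together with an identification
over $L$ of its function field with $F$. Such a model is smooth over $A$, so the
local rings at the closed points of its closed fiber are points of $F$.
\end{setting}

We do not assume that the conic has an $L$-rational point.

\begin{lemma}\label{step}
Assume notation as in Setting~\ref{conic}. Let $X$ be a smooth conic model of
$F$ over $A$, and let $p$ be a closed point of its closed fiber. There exist a
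smooth conic model $X'$ of $F$ over $A$ and a closed point $p'$ of its closed
fiber such that $\OO_{X',p'}\subsetneq\OO_{X,p}$.
\end{lemma}

\begin{proof}
After a linear change of coordinates over $\C$, the closed fiber is defined by
$xy+z^2$, and $p=(0:1:0)$. The form defining $X$ is then
$$
Q~=~ax^2+x\,\ell(y,z)+h_0(y,z),
$$
where $a\equiv0$, $\ell\equiv y$ and $h_0\equiv z^2$ modulo $\m$. The linear
forms $\ell,z$ are a basis for $Ay+Az$. Hence $h_0=h(\ell,z)$ for a binary
quadratic form $h$ with $h(u,z)\equiv z^2$ modulo $\m$. Take $ax+\ell$ as a new
coordinate in place of $y$. This does not change the coordinates on the closed
fiber, and it gives
$$
Q~=~xy+h(y-ax,~z).
$$
Choose a nonzero $t\in\m$ such that $a=ta'$ with $a'\in A$. The substitution
$x=x'$, $y=t^2y'$, $z=tz'$ gives $Q=t^2Q'$, where
$$
Q'~=~x'y'+h(ty'-a'x',~z')~\equiv~x'y'+z'^2 \pmod{\m}.
$$
Thus $Q'$ defines a smooth conic model $X'$ of $F$. Let $p'=(0:1:0)$ in its
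closed fiber. In $F$ we have
$$
\frac{x'}{y'}~=~t^2\,\frac xy\qquad\text{and}\qquad\frac{z'}{y'}~=~t\,\frac zy.
$$
It follows that $\OO_{X',p'}\subseteq\OO_{X,p}$. A regular system of parameters
for $A$ extends to one for $\OO_{X,p}$ by adjoining $z/y$, and to one for
$\OO_{X',p'}$ by adjoining $z'/y'$. The Jacobian of these two systems is $t$, so
the inclusion is proper by Lemma~\ref{jac}.
\end{proof}

\begin{theorem}\label{conicthm}
The field $F$ of Setting~\ref{conic} does not satisfy the DCC. In particular, a
ruled function field of dimension at least two does not satisfy the DCC.
\end{theorem}

\begin{proof}
Fix a quadratic form over $L$ that defines the conic. Let $A$ be the local ring
of a general closed point on a model of $L$. The coefficients of the form are in
$A$ and its discriminant is a unit, so $F$ has a smooth conic model over $A$.
Repeated use of Lemma~\ref{step} gives an infinite descending chain. The last
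assertion is the case of the conic $xy+z^2=0$.
\end{proof}

\section{Descending chains in del Pezzo fibrations}\label{s5}

Theorem~\ref{dp} shows that conics are not the only source of infinite chains.

\begin{setting}\label{bertini}
Let $T$ be a nonsingular del Pezzo surface of degree two over $\C$. Let
$T^\circ$ be the dense open set of $q\in T$ such that the blowup $T_q$ of $q$ is
a del Pezzo surface of degree one. For $q\in T^\circ$, let $e_q$ be the
exceptional curve and let $\beta_q$ be the Bertini involution of $T_q$, that is,
the involution of the double cover defined by $|-2K_{T_q}|$. One has
$\beta_q(e_q)\sim-2K_{T_q}-e_q$, cf.\ \cite[Section~8.8]{D}. Hence
$\beta_q(e_q)\cdot e_q=3$. It follows that the image $C_q$ of $\beta_q(e_q)$ in
$T$ is an irreducible curve through $q$.
\end{setting}

\begin{lemma}\label{seq}
With notation as in Setting~\ref{bertini}, there are closed points
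$p_0,p_1,\ldots$ of $T^\circ$ such that
$p_i\in C_{p_{i+1}}\setminus\{p_{i+1}\}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field over which $T$ is
defined. Call a closed point of $T$ {\it generic} if it lies on no proper closed
subset defined over $k$. Generic points exist and belong to $T^\circ$. The group
$\Aut(\C/k)$ permutes them transitively, and $\sigma(C_q)=C_{\sigma(q)}$ for
each $\sigma$ in this group.

Let $q$ be generic. Since $q\in C_q$, each proper closed subset defined over $k$
meets $C_q$ in a finite set. There are only countably many such subsets, so
$C_q$ contains a generic point $p\ne q$. By transitivity, every generic point
lies on $C_{q'}\setminus\{q'\}$ for some generic point $q'$. The sequence is now
obtained by induction.
\end{proof}

\begin{theorem}\label{dp}
Let $F$ be the function field of a nonsingular del Pezzo surface of degree at
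least two over the function field of a curve $B$. Then $F$ does not satisfy the
DCC.
\end{theorem}

\begin{proof}
After shrinking $B$, the surface is the generic fiber of a smooth projective
family $X\to B$ of del Pezzo surfaces over a nonsingular curve. By item~5 of
Fact~\ref{facts}, the rational points of the generic fiber are Zariski dense.
Blowing up rational points in general position and shrinking $B$ again, we may
assume that the degree is two. Fix a closed point $b\in B$ with fiber $T$, and
use the notation of Setting~\ref{bertini}.

Let $q\in T^\circ$ and $p\in C_q\setminus\{q\}$. Choose a section through $q$,
and let $\rho:\widetilde X\to X$ be its blowup. Over a neighborhood of $b$, the
variety $\widetilde X$ is a smooth family of del Pezzo surfaces of degree one,
with fiber $T_q$ over $b$. Over this neighborhood the relative system
$|-2K_{\widetilde X}|$ defines a finite morphism of degree two onto its image.
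Since $\widetilde X$ is normal, the covering involution $\beta$ is a regular
automorphism there, and it restricts to $\beta_q$ on $T_q$.

The birational self-map $\varphi=\rho\beta\rho^{-1}$ of $X$ is regular at $p$.
It sends all of $C_q\setminus\{q\}$ to $q$, so it is not a local isomorphism at
$p$. Thus the automorphism $\varphi^*$ of $F$ satisfies
$\varphi^*(\OO_{X,q})\subsetneq\OO_{X,p}$.

Let $p_0,p_1,\ldots$ be as in Lemma~\ref{seq}, and let $\varphi_i$ be the map
just constructed for $(p,q)=(p_{i-1},p_i)$. Then
$$
\OO_{X,p_0}~\supsetneq~\varphi_1^*(\OO_{X,p_1})~\supsetneq~
\varphi_1^*\varphi_2^*(\OO_{X,p_2})~\supsetneq~\cdots
$$
is an infinite descending chain of points of $F$.
\end{proof}

\begin{remark}\label{noconic}
Pukhlikov \cite{P} exhibits del Pezzo fibrations of degrees two and three over
$\PP^1$ that are not birational to any conic bundle. Theorem~\ref{dp} applies to
them, so the converse of Theorem~\ref{conicthm} is false.
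\end{remark}

Suppose that a uniruled field of dimension three satisfies the DCC. By
Theorems~\ref{conicthm} and~\ref{dp}, each of its Mori fiber spaces is either a
Fano threefold or a del Pezzo fibration of degree one. Theorem~\ref{rigid}
covers only some of these fields, and we ask:

\begin{question}\label{rest}
Among the three-dimensional fields having only these two kinds of Mori fiber
spaces, which satisfy the DCC?
\end{question}

\section{Ruledness and the descending chain condition}\label{s6}

Theorem~\ref{main} answers Question~\ref{mainq}.

\begin{theorem}\label{main}
Let $F$ be a function field of dimension $d\ge2$. Consider the statements:
\begin{enumerate}
\item $F$ is ruled.
\item $F$ has an infinite strictly descending chain of points.
\item $F$ is uniruled.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. For each $d\ge3$, neither implication
can be reversed.
\end{theorem}

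\begin{proof}
The two implications follow from Theorems~\ref{conicthm} and~\ref{nonuni}.

Let $d\ge3$. A nonsingular hypersurface of degree $d+1$ in $\PP^{d+1}$ is Fano,
hence uniruled. Its function field satisfies the DCC by item~3 of
Fact~\ref{facts} and Theorem~\ref{rigid}. Thus item~3 does not imply item~2.

To see that item~2 does not imply item~1, let $X$ be a nonsingular cubic
threefold, let $G$ be an abelian variety of dimension $d-3$, and let
$F=\C(X\times G)$. Projection from a line in $X$ shows that $\C(X)$ is the
function field of a nonsingular conic over $\C(\PP^2)$. Hence $F$ is the
function field of a nonsingular conic over $\C(\PP^2\times G)$, and item~2 holds
by Theorem~\ref{conicthm}.

No nonsingular cubic threefold is ruled. For if it were birational to
$Z\times\PP^1$, then the surface $Z$ would be unirational, and so rational by
Castelnuovo's theorem. The cubic would then be rational, contrary to item~4 of
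Fact~\ref{facts}.

Suppose that $F=L(t)$. Every rational map from $\PP^1$ to an abelian variety is
constant, so $\C(G)\subseteq L$. Let $k$ be an algebraic closure of $\C(G)$.
Extending scalars from $\C(G)$ to $k$ shows that the nonsingular cubic threefold
$X_k$ is ruled over $k$. Since $k$ is isomorphic to $\C$ as a field, this
contradicts the preceding paragraph. Therefore $F$ is not ruled.
\end{proof}

Uniruledness is detected by chains if one allows finite extensions.

\begin{corollary}\label{finite}
A function field of dimension at least two is not uniruled if and only if each
of its finite extensions satisfies the DCC.
\end{corollary}

\begin{proof}
If $F$ is not uniruled, then no finite extension of $F$ is uniruled, and
Theorem~\ref{nonuni} applies. If $F$ is uniruled, apply Theorem~\ref{conicthm}
to a ruled finite extension.
\end{proof}

\begin{corollary}\label{hyper}
The function field of a nonsingular hypersurface of degree $e$ in $\PP^4$
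satisfies the DCC if and only if $e\ge4$.
\end{corollary}

\begin{proof}
For $e\le2$ the hypersurface is rational, and for $e=3$ it is birational to a
conic bundle, so Theorem~\ref{conicthm} applies. For $e=4$ we use
Theorem~\ref{rigid}. For $e\ge5$ the canonical class is effective, and we use
Theorem~\ref{nonuni}.
\end{proof}

Example~\ref{klein} gives a nonruled field with an infinite chain whose members
are all isomorphic.

\begin{example}\label{klein}
Let $X\subset\PP^4$ be the nonsingular cubic
$$
x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0~=~0,
$$
and let $e_0,\ldots,e_4$ be the coordinate points. The equation is quadratic in
$x_0$. Interchanging its two roots defines the birational involution
$$
\tau~=~(-x_0x_1-x_4^2~:~x_1^2~:~x_1x_2~:~x_1x_3~:~x_1x_4).
$$
The map $\tau$ is regular at $e_4$, and near $e_4$ it contracts the surface
$X\cap\{x_1=0\}$ to $e_0$. Let $\gamma\in\Aut X$ be the cyclic permutation of
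the coordinates with $\gamma(e_0)=e_4$. Put $\theta=(\gamma\tau)^*$ and
$R=\OO_{X,e_4}$. Then $\theta$ is an automorphism of the nonruled field $\C(X)$,
and
$$
R~\supsetneq~\theta(R)~\supsetneq~\theta^2(R)~\supsetneq~\cdots.
$$
\end{example}

\end{document}
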